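\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\leff}{\lambda_{\rm eff}}
\newcommand{\curl}{{\rm curl}\,}
\begin{document}

\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\vskip 0.6in
\begin{center}
{\Large\bf The Electroweak Phase Transition\\[2mm]
in Hypermagnetic Fields of Arbitrary Strength}
\end{center}
\vskip 0.4in
\centerline{\bf Abstract}
\vskip 0.1in
We determine the mean field strength of the electroweak phase transition in a
hypermagnetic field of any size, allowing for $W$-condensates, $Z$-vortices and
all other static inhomogeneities. We derive a lower bound on the Gibbs free
energy for an arbitrary Higgs potential and prove, with explicit errors, that
it is nearly attained. It follows that type~I behaviour ends exactly where the
$W$-field condenses, and that beyond this point the Higgs condensate formed at
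the transition saturates. For the one-loop Standard Model potential we obtain
the saturation value to within 5\%. It gives $\phi_c/T_c<0.30$ at
$m_H=125$~GeV, whatever the field. In a model with a term $\phi^6/8\Lambda^2$,
on the other hand, a field extends the range of first order transitions from
$\Lambda<0.84$~TeV to $\Lambda<1.23$~TeV. We also bound the wall tension from
below and find the classical energy of the Ambj\o rn--Olesen phase to 1\% over
its whole range.
\end{titlepage}

\baselineskip=18pt

Electroweak baryogenesis needs a first order transition with
$\phi_c/T_c\gtrsim1$, whereas the minimal Standard Model (MSM) with the measured
Higgs mass has only a crossover \cite{KLRS}. A primordial hypermagnetic field
strengthens the transition, since the broken phase must expel its $Z$-component
\cite{GS,EEK}. Comparing the two homogeneous phases, Elmfors, Enqvist and
Kainulainen \cite{EEK} found that fields of $(0.3-0.5)T^2$ give
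$\phi_c/T_c\simeq1$ for $m_H$ up to about 100~GeV. For heavier Higgs bosons
their broken phase is unstable towards $W$-condensation, and they estimated
that type~II behaviour begins nearby. The strength of the transition past that
point, the exact location of the boundary and the wall energy were left open.

Much has been learned since. Kajantie et al.\ \cite{KLPRS} drew the tree level
phase diagram from the linear stability of the homogeneous phases. Simulations
find a crossover for heavy Higgs bosons, now up to $B_Y\simeq2T^2$
\cite{KLPRS,AR}, and the field is known to lower the sphaleron barrier
\cite{AR,dipole}. The inhomogeneous phase was constructed by Ambj\o rn and
Olesen \cite{AO} for a quartic potential with $m_H=M_Z$, where the field
equations become first order, and the existence of these self-dual lattices was
proved by Spruck and Yang \cite{SY}. For $m_H\neq M_Z$ the analytic solutions
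are expansions near the critical fields \cite{expansions}, which Gardner and
Sigal \cite{Sigal} have made rigorous near the lower one. The phase has been
seen numerically in the vacuum \cite{CGM} and during a first order transition
\cite{DBC}. We know of no controlled calculation of its free energy at general
field, or of the transition into it when the potential has a barrier.

In this letter we supply both. Our starting point is the Bogomolny
decomposition \cite{Bog} in the electroweak form of ref.~\cite{AO}. Such
identities are also used away from self-duality in Ginzburg--Landau theory (see
e.g.\ \cite{COS}). We apply the decomposition to a truncated Higgs field, which
gives a lower bound for every potential and field. We then prove that the
self-dual lattices have an almost constant Higgs modulus, so that they nearly
attain this bound for potentials far from the self-dual one. A weak modulation
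had been noticed numerically \cite{Laine}; what we need is an estimate that is
uniform in the field and in the size of the condensate. As in ref.~\cite{EEK}
we work in mean field theory, where loops enter only through the potential.

Let us begin with the potential. Write $\Phi^\dagger\Phi=\phi^2/2$ and
$v_0=246$~GeV. Our two examples are
\begin{equation}\label{pots}
V_3=\frac12m^2\phi^2-\delta T\phi^3+\frac14\lambda_T\phi^4~,\qquad
V_6=\frac12m^2\phi^2+\frac14\lambda\phi^4+\frac{\phi^6}{8\Lambda^2}~,
\end{equation}
with $m^2=\alpha T^2-\mu^2$ and $\alpha=(M_Z^2+2M_W^2+2m_t^2)/4v_0^2$. The first
is the one-loop MSM potential used in ref.~\cite{EEK}, for which
\begin{gather}
\delta=\frac{M_Z^3+2M_W^3}{6\pi v_0^3}~,\qquad
\mu^2=\frac{m_H^2}{2}-\sum_i\frac{n_iM_i^4}{16\pi^2v_0^2}~,\nonumber\\
\lambda_T=\frac{m_H^2}{2v_0^2}-\sum_i\frac{n_iM_i^4}{16\pi^2v_0^4}
\Big(\ln\frac{M_i^2}{T^2}+\frac32-c_i\Big)~,\label{MSM}
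\end{gather}
where $n_i=3,6,-12$ and $c_i=5.41,5.41,2.64$ for $i=Z,W,t$. The second is a
standard model of heavy new physics \cite{GSW}.

For a general potential we put $\rho=\phi^2$, denote $\rho$-derivatives by
subscripts, and define
\begin{equation}\label{leff}
\leff(\phi)=\frac{4}{\phi^4}\big[V(0)-V(\phi)+\rho V_\rho\big]~.
\end{equation}
This does not depend on $m^2$. It equals $\lambda_T-2\delta T/\phi$ for $V_3$
and $\lambda+\phi^2/\Lambda^2$ for $V_6$. When we discuss the transition we
shall assume that $V=V(0)+m^2\phi^2/2+o(\phi^2)$ is smooth for $\phi>0$, that
$\leff>0$ at large $\phi$, and that
\begin{equation}\label{third}
V_{\rho\rho\rho}>0~,
\end{equation}
as in both examples. Since $\leff/4$ is the divided difference of $V$ at the
points $0,\rho,\rho$, Eq.~(\ref{third}) makes $\leff$ strictly increasing.
Moreover, if $v>0$ is a stationary point of $V$, the remainder formula for
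quadratic interpolation at $\rho=0,v^2,v^2$ gives
\begin{equation}\label{E}
E(\phi)\equiv V(\phi)-V(v)-\frac14\leff(v)(v^2-\phi^2)^2
=\frac16V_{\rho\rho\rho}(\xi)\,\phi^2(v^2-\phi^2)^2\geq0
\end{equation}
for some intermediate point $\xi$.

We now switch on an external hypermagnetic field $H>0$ along the $x_3$-axis.
Up to a constant the Gibbs free energy density is $G=\av{\cal G}$, where the
brackets denote a volume average and
\begin{equation}\label{Gibbs}
{\cal G}=\frac14W^a_{ij}W^a_{ij}+\frac12({\bf B}_Y-{\bf H})^2+|D_i\Phi|^2+V(\phi)~.
\end{equation}
Here $D_i=\partial_i-\frac i2g\sigma^aW^a_i-\frac i2g'Y_i$ and
${\bf B}_Y=\nabla\times{\bf Y}$. We admit all smooth three-dimensional
configurations that are periodic up to gauge transformations, with a cell of any
size and shape. The infimum of $G$ is called $G_0$, and a configuration that
attains it is a ground state. We write $s=\sin\theta_W$, $c=\cos\theta_W$ and
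\begin{equation}\label{defs}
\lambda_*=\frac{g^2+g'^2}{8}=\frac{M_Z^2}{2v_0^2}~,\qquad
\phi_W^2=\frac{g'H}{2\lambda_*}~.
\end{equation}
The unbroken phase has $\Phi=0$, $W^a_{ij}=0$ and $Y_{12}=H$. The broken phase
has $\Phi=(0,v/\sqrt2)^T$, $D_i\Phi=0$, $W^3_{12}=g\phi_W^2/4$ and
$Y_{12}=H-g'\phi_W^2/4$. Their free energies are
\begin{equation}\label{hom}
G_u=V(0)~,\qquad G_b=V(v)+\frac14\lambda_*\phi_W^4=V(v)+\frac12s^2H^2~.
\end{equation}
The Maxwell field in the broken phase is $eB=g^2\phi_W^2/4$, so $\phi_W$ is the
Higgs value at which the squared $W$-mass equals $eB$.

To bound $G$ from below, take any doublet $\Psi$ with
$\Psi^\dagger\Psi=\psi^2/2$ and let $J_i={\rm Im}\,\Psi^\dagger D_i\Psi$. The
commutator $[D_1,D_2]$ gives
\begin{equation}
|D_1\Psi|^2+|D_2\Psi|^2=|(D_1+iD_2)\Psi|^2+\frac g2W^a_{12}\Psi^\dagger\sigma^a\Psi
+\frac{g'}4Y_{12}\psi^2+\curl J~,
\end{equation}
with $\curl J=\partial_1J_2-\partial_2J_1$. By approximation this also holds,
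in the sense of distributions, for Lipschitz continuous $\Psi$. The vector
$\Psi^\dagger\sigma^a\Psi$ has length $\psi^2/2$, so completing the squares we
find
\begin{align}
&\frac12(W^a_{12})^2+\frac12(Y_{12}-H)^2+|D_1\Psi|^2+|D_2\Psi|^2\nonumber\\
&\quad=|(D_1+iD_2)\Psi|^2+\frac12\Big(W^a_{12}+\frac g2\Psi^\dagger\sigma^a\Psi\Big)^2
+\frac12\Big(Y_{12}-H+\frac{g'}4\psi^2\Big)^2\nonumber\\
&\qquad+\frac{\lambda_*}4\psi^2(2\phi_W^2-\psi^2)+\curl J~.\label{squares}
\end{align}
The polynomial in the last line is largest at $\psi=\phi_W$. We therefore choose
$\Psi=\Phi\min(1,\phi_W/\phi)$. Where $\phi>\phi_W$, this removes the radial
component of $D_i\Phi$ and multiplies the rest by $\phi_W/\phi$, so that
$|D_i\Psi|\leq|D_i\Phi|$ everywhere. The terms of $\cal G$ with a spatial
index 3 are non-negative, and $\curl J$ averages to zero. Hence every
configuration satisfies
\begin{equation}\label{lower}
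G\geq\av{U(\phi)}~,\qquad
U(\phi)\equiv V(\phi)+\frac{\lambda_*}4\Big[\phi_W^4-(\phi_W^2-\phi^2)_+^2\Big]~,
\end{equation}
where $X_+=\max(X,0)$. No gauge has been fixed, and zeros of $\Phi$, such as
$Z$-vortices, are allowed.

Next we look for configurations that give equality in Eq.~(\ref{lower}) and have
a prescribed value $\av{\phi^2}=\phi_0^2$. For $\phi_0=0$ and for
$\phi_0\geq\phi_W$ the homogeneous ones will do. For $0<\phi_0<\phi_W$ we take
planar fields of the Ambj\o rn--Olesen form
\begin{equation}\label{ansatz}
\Phi=(0,\phi/\sqrt2)^T,\qquad W^1_1-iW^2_1=w~,\qquad W^1_2-iW^2_2=iw~,
\end{equation}
with $\phi>0$. Their field strengths are
\begin{equation}\label{strengths}
W^3_{12}=\curl W^3-g|w|^2~,\qquad
W^1_{12}-iW^2_{12}=i({\cal D}_1+i{\cal D}_2)w~,
\end{equation}
where ${\cal D}_i=\partial_i-igW^3_i$. In terms of $N=g^2|w|^2$,
$R=2\lambda_*\phi^2$ and $K=g'H$, the three squares in Eq.~(\ref{squares})
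vanish for $\Psi=\Phi$ if
\begin{align}
&gW^3_i-g'Y_i=-\epsilon_{ij}\partial_j\ln R~, &&({\cal D}_1+i{\cal D}_2)w=0~,\nonumber\\
&g\,\curl W^3=N+c^2R~, &&g'Y_{12}=K-s^2R~.\label{BPS}
\end{align}
These equations do not contain $V$. They imply $\nabla^2\ln R=N+R-K$, so that
$R\leq K$ at the maximum of $R$. Any periodic solution thus has
$\phi\leq\phi_W$, and $G=\av{U(\phi)}$ for every potential.

We need a solution together with a bound on the variation of $\phi$, and shall
obtain the two at once. Let
\begin{equation}\label{tau}
\tau=\frac{\phi_W^2-\phi_0^2}{\phi_W^2-s^2\phi_0^2}\in(0,1)~,
\end{equation}
and choose the unit of length so that $K=2\pi/(1-s^2\phi_0^2/\phi_W^2)$. We use a
hexagonal cell of unit area and prescribe
\begin{equation}\label{means}
\av N=2\pi\tau~,\qquad c^2\av R=2\pi(1-\tau)~.
\end{equation}
Then $\av{N+R}=K$ and $\av{\phi^2}=\phi_0^2$, as required.

The reciprocal vectors of this lattice have $k^2=nk_1^2$, where
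$k_1^2=8\pi^2/\sqrt3$ and $n=l_1^2+l_1l_2+l_2^2$ with integer $l_1,l_2$. The sum
of $n^{-2}$ over non-zero vectors is $6\zeta(2)L(2,\chi_{-3})=7.711\ldots<2.78^2$.
With $\|X\|^2=\av{X^2}$, the Fourier series of a function of zero mean therefore
gives
\begin{equation}\label{Fourier}
\|X\|\leq\frac{\|\nabla X\|}{k_1}~,\qquad
\|X\|\leq\frac{\|\nabla^2X\|}{k_1^2}~,\qquad
\max|X|\leq2.78\,\frac{\|\nabla^2X\|}{k_1^2}~.
\end{equation}
Let $A_i$ be a vector potential with $\curl A=2\pi$, and let $\vartheta$ be
Abrikosov's lowest Landau level function, which is periodic up to gauge and
solves $(\partial_1+i\partial_2)\vartheta=i(A_1+iA_2)\vartheta$. With its zero at
the origin, its normalized density has the standard expansion \cite{RL}
\begin{equation}
\Theta\equiv|\vartheta|^2=\sum_{\bf k}(-q)^ne^{i{\bf k\cdot x}}~,\qquad
q=e^{-\pi/\sqrt3}=0.16303\ldots
\end{equation}
The six exponentials with $n=1$ add up to an expression of the form
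$|1+e^{i\beta_1}+e^{i\beta_2}|^2-3\geq-3$. Consequently
\begin{align}
\Theta&\leq1+3q+6q^3+6q^4+12q^7+\ldots<1.52~,\nonumber\\
\|\Theta-1\|^2&=6q^2+6q^6+6q^8+\ldots<0.4^2~.\label{Theta}
\end{align}

Now write $N=\av Nf$ and $R=\av Rr$ with $r=e^y/\av{e^y}$, and put
$\tilde N=N-\av N$, $\tilde R=R-\av R$. Consider the system
\begin{equation}\label{system}
\nabla^2y=\tilde N+\tilde R~,\qquad
\nabla^2u=-2(\tilde N+c^2\tilde R)~,\qquad
f=\frac{\Theta e^u}{\av{\Theta e^u}}~,
\end{equation}
with $\av y=\av u=0$. A solution of it gives a solution of Eqs.~(\ref{BPS}), as
one checks by substituting
\begin{equation}
\phi=\phi_0\sqrt r~,\qquad
gw=\Big(\frac{2\pi\tau}{\av{\Theta e^u}}\Big)^{1/2}e^{u/2}\vartheta~,\qquad
gW^3_i=A_i+\frac12\epsilon_{ij}\partial_ju~,
\end{equation}
with $Y_i$ defined by the first of Eqs.~(\ref{BPS}).

We read Eqs.~(\ref{system}) as a fixed point problem. Given $\tau\in[0,1)$ and a
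square integrable $f$ with $\av f=1$, the first equation has a unique solution
$y$. It is the minimizer of the strictly convex and coercive functional
$\frac12\|\nabla y\|^2+\av R\ln\av{e^y}+\av{\tilde Ny}$, and it belongs to the
Sobolev space $H^2$ because $e^y$ is square integrable by Trudinger's
inequality. The second equation then determines $u$, and the right hand side of
the third defines a new function $F_\tau(f)$. Multiplying the first equation by
$R$ and averaging, we get
\begin{equation}
\av{\tilde N\tilde R}+\|\tilde R\|^2=-\av{R|\nabla y|^2}\leq0~.
\end{equation}
It follows that $\|\tilde N+b\tilde R\|\leq\|\tilde N\|$ for $0\leq b\leq1$. With
$a=\|f-1\|$ this means
\begin{equation}\label{H2}
\|\nabla^2y\|\leq2\pi\tau a~,\qquad\|\nabla^2u\|\leq4\pi\tau a~.
\end{equation}
Bounded sets in $H^2$ are relatively compact for uniform convergence. Together
with the uniqueness of $y$ this shows that $F_\tau(f)$ is a compact map,
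continuous in $f$ and $\tau$. Its fixed points are smooth by elliptic
regularity.

The crucial step is to show that no fixed point has $a=0.6$. Suppose one does,
and let $\gamma=2\pi/k_1^2=\sqrt3/4\pi$, so that $\gamma a<0.0827$.
Eqs.~(\ref{Fourier}) and (\ref{H2}) give $\max|y|<0.23$, $\max|u|<0.46$ and
$\|u\|<0.1654$. By Jensen's inequality and Eq.~(\ref{Theta}) we have
$\av{e^y}\geq1$ and $\av{\Theta e^u}\geq e^{\av{\Theta u}}\geq e^{-0.4\|u\|}$.
Thus
\begin{equation}\label{sup}
r<e^{0.23}<1.26~,\qquad f<1.52\,e^{0.527}<2.6~.
\end{equation}
For $X=f-1$ we then know that $\av{(1.6-X)(X+a^2/1.6)^2}\geq0$, which says
$\av{X^3}\leq1.6a^2-a^4/1.6=0.495$. Hence
\begin{equation}\label{moments}
\av{f^3}=1+3a^2+\av{X^3}\leq2.575~,\qquad
\av{rf^2}<1.26(1+a^2)<1.72~.
\end{equation}
On the other hand, away from the zero of $\Theta$ we have
$\nabla^2\ln\Theta=-4\pi$, and so $\nabla^2\ln f=-2(N+c^2R)$. The equation
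$f\nabla^2f-|\nabla f|^2=-2f^2(N+c^2R)$ therefore holds everywhere, and its
average is
\begin{equation}
\|\nabla f\|^2=2\pi\big[\tau\av{f^3}+(1-\tau)\av{rf^2}\big]~.
\end{equation}
With Eqs.~(\ref{Fourier}) and (\ref{moments}) this gives
$0.36=a^2\leq2.575\,\gamma<0.355$, a contradiction.

At $\tau=0$ the map is constant, $F_0(f)=\Theta$, and $\Theta$ lies inside the
ball $a<0.6$. As no fixed point meets the boundary of the ball when $\tau$
grows, the Leray--Schauder degree \cite{Deimling} stays equal to one. There is
thus a solution with $a<0.6$ for every $\tau$. It has $\|y\|<0.0827\tau$ and
$|y|<0.23$, so that
\begin{equation}
\|r-1\|\leq\|e^y-1\|\leq\frac{e^{0.23}-1}{0.23}\|y\|~,\qquad
1\leq\av{e^y}\leq1+\frac12e^{0.23}\|y\|^2<1.005~.
\end{equation}
We have proved that {\em for every $0<\phi_0<\phi_W$ there is a vortex lattice
which gives equality in Eq.~(\ref{lower}) for all potentials and satisfies}
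\begin{equation}\label{lattice}
\av{\phi^2}=\phi_0^2~,\qquad
\|\phi^2-\phi_0^2\|\leq0.093\,\tau\phi_0^2~,\qquad
0.79<\frac{\phi^2}{\phi_0^2}<1.26~.
\end{equation}

The function $U$ therefore serves as an effective potential for all phases at
once. Let $\phi_0$ be its global minimum. If $\phi_0=0$ or $\phi_0\geq\phi_W$, a
homogeneous phase is a ground state and $G_0=U(\phi_0)$. Otherwise we use the
lattice (\ref{lattice}) and expand $U$ in $\rho-\phi_0^2$. The linear term
averages to zero, and we are left with
\begin{equation}\label{sandwich}
0\leq G_0-U(\phi_0)\leq0.0044\,\tau^2\phi_0^4\,
\max\Big(V_{\rho\rho}-\frac{\lambda_*}2\Big)_+~,
\end{equation}
where the maximum is over $0.79\leq\rho/\phi_0^2\leq1.26$. This holds for any
smooth potential, with or without Eq.~(\ref{third}).

As a first application take $V=\lambda(\phi^2-v_0^2)^2/4$ with $m_H>M_Z$. For
$\phi\leq\phi_W$ the function $U$ is a parabola in $\rho$. Its minimum lies at
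$\phi_0^2=v_0^2(m_H^2-g'H)/(m_H^2-M_Z^2)$, which is between $0$ and $\phi_W^2$
when $M_Z^2<g'H<m_H^2$. In this entire range Eq.~(\ref{sandwich}) gives
\begin{equation}\label{vacuum}
G_u-G_0=\frac{v_0^2\,(m_H^2-g'H)^2}{8\,(m_H^2-M_Z^2)}\,(1-\epsilon)~,\qquad
0\leq\epsilon\leq0.009\,\tau^2~.
\end{equation}
The inequality $\epsilon\geq0$ is implicit in ref.~\cite{AO}. The upper bound
fixes the energy to better than 1\% without an expansion about either critical
field, and the error vanishes quadratically at the lower one.

Let us turn to the phase transition, assuming from now on Eq.~(\ref{third}) and
the conditions stated with it. Let $v>0$ be the global minimum of $V$. By
Eqs.~(\ref{leff}) and (\ref{hom}), $G_b\leq G_u$ is equivalent to
$\lambda_*\phi_W^4\leq\leff(v)v^4$. A second condition for the broken phase to be
a ground state comes from the familiar $W$-instability. Adding a small $w$ in
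the lowest Landau level changes $G$ by
$\frac14g^2(v^2-\phi_W^2)\av{|w|^2}+O(w^4)$, according to
Eq.~(\ref{strengths}), so we need $\phi_W\leq v$. Conversely, if both conditions
hold, Eq.~(\ref{E}) shows that for all $\phi$
\begin{equation}
U(\phi)-G_b=E(\phi)+\frac14\leff(v)v^4\Big(1-\frac{\phi^2}{v^2}\Big)^2
-\frac14\lambda_*\phi_W^4\Big(1-\frac{\phi^2}{\phi_W^2}\Big)_+^2\geq0~.
\end{equation}
Thus {\em the homogeneous broken phase is a ground state if and only if}
\begin{equation}\label{criterion}
\phi_W\leq v\qquad\mbox{and}\qquad\lambda_*\phi_W^4\leq\leff(v)v^4~.
\end{equation}
In particular, no vortex state can undercut it while these conditions hold.

We shall follow the transition by lowering $m^2$ with $H$ and the other
parameters fixed. The results hold for all values of these parameters, and so
apply at the critical point of any cooling history. The two homogeneous phases
are degenerate when
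\begin{equation}\label{coex}
\leff(v)v^4=\lambda_*\phi_W^4~,
\end{equation}
and the solution $v$ increases with $H$. Define $\phi_*$ by
\begin{equation}\label{phistar}
\leff(\phi_*)=\lambda_*~,
\end{equation}
with $\phi_*=\infty$ or $\phi_*=0$ if $\leff$ is always below or always above
$\lambda_*$. It depends on neither $m^2$ nor $H$. In our examples
\begin{equation}\label{phistar2}
\phi_*=\frac{2\delta T}{\lambda_T-\lambda_*}\quad\mbox{for }V_3~,\qquad
\phi_*^2=(\lambda_*-\lambda)\Lambda^2\quad\mbox{for }V_6~,
\end{equation}
whenever these expressions are positive. By Eq.~(\ref{coex}) and the
monotonicity of $\leff$, the conditions $\phi_W\leq v$, $v\leq\phi_*$ and
$\phi_W\leq\phi_*$ are equivalent at degeneracy. If they hold, both phases are
ground states there. The unbroken phase remains one at larger $m^2$, since the
free energy of every configuration is non-decreasing in $m^2$. The broken phase
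remains one at smaller $m^2$, since $v$ grows and Eq.~(\ref{criterion}) persists.
If they fail, neither phase is a ground state at degeneracy. We conclude that
{\em the transition goes directly between the homogeneous phases if and only if}
\begin{equation}\label{Hstar}
H\leq H_*\equiv\frac{2\lambda_*\phi_*^2}{g'}~,
\end{equation}
{\em and then $\phi_c=v\leq\phi_*$.} The type~I boundary and the onset of
$W$-condensation, which were seen to lie close together in ref.~\cite{EEK}, are
thus the same line. The estimate $m_H(T_c)=m_Z(T_c)$ used there would put the
boundary at $v=\frac34\phi_*$.

The same method bounds the tension $\sigma$ of a wall parallel to the field,
that is, the integral of ${\cal G}-G_u$ per unit area at coexistence. Put
$h=\phi_W^2/v^2\leq1$ and use $\Psi=\Phi\min(\sqrt h,\phi_W/\phi)$ in
Eq.~(\ref{squares}). Now $|D_i\Psi|^2\leq h|D_i\Phi|^2$, and the unused part of
the kinetic term is at least $\frac12(1-h)|\nabla\phi|^2$. With Eq.~(\ref{coex})
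we obtain
\begin{equation}
{\cal G}-G_u\geq\frac{1-h}2|\nabla\phi|^2+V(\phi)-V(v)
-\frac14\leff(v)(v^2-\phi^2)_+^2+\curl J~.
\end{equation}
The current $J$ vanishes in both phases. The potential terms add up to $E(\phi)$
for $\phi\leq v$ and are non-negative for $\phi>v$. Integrating across the wall
then gives
\begin{equation}\label{tension}
\sigma\geq\sqrt{1-h}\int_0^vd\phi\,\sqrt{2E(\phi)}
=\sqrt{1-h}\times
\begin{cases}\frac16(\delta Tv^5)^{1/2}&\mbox{for }V_3~,\\[1mm]
v^4/8\Lambda&\mbox{for }V_6~,\end{cases}
\end{equation}
even if the wall carries a $W$-condensate or a periodic array of vortices. The
tension is therefore strictly positive for all $H<H_*$, and at $H=0$ the bound
is the exact result.

Consider now $H>H_*$, where the comparison of homogeneous phases no longer
applies. From Eq.~(\ref{lower}) we have
\begin{equation}\label{P}
U(\phi)-G_u\geq\phi^2P(\phi)~,\qquad
P(\phi)=\frac{V(\phi)-V(0)}{\phi^2}+\frac{g'H}4-\frac{\lambda_*}4\phi^2~,
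\end{equation}
with equality for $\phi\leq\phi_W$. The field enters $P$ only as an additive
constant. Since $P_\rho=(\leff-\lambda_*)/4$, the function $P$ is convex in
$\rho$ and has its minimum at $\phi_*$. We write $P=Q(\phi)-p$, where $Q\geq0$
vanishes only at $\phi_*$ and is independent of $m^2$ and $H$. The number
$p=-P(\phi_*)$ grows as $m^2$ is lowered. It is convenient to use the weighted
average $\av X_\phi=\av{\phi^2X}/\av{\phi^2}$, which disregards any regions of
unbroken phase. Every configuration with $\Phi\not\equiv0$ then obeys
\begin{equation}\label{master}
G-G_u\geq\av{\phi^2}\big(\av Q_\phi-p\big)~,
\end{equation}
and the lattices (\ref{lattice}) give equality.

Let $p_c$ be the value of $p$ above which the unbroken phase is no longer a
ground state. Eq.~(\ref{master}) shows that $p_c\geq0$, and that anything with
$G\leq G_u$ has $\av Q_\phi\leq p$. If $\phi_*=0$, lattices of small amplitude
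give $p_c=0$, and by the convexity of $Q$ the condensate vanishes as $p\to0$. The
transition is then continuous at every field. If $\phi_*>0$, we may use the
lattice with $\phi_0=\phi_*$, because $H>H_*$ means $\phi_*<\phi_W$. This gives
\begin{equation}\label{pc}
0\leq p_c\leq p_1\equiv\av Q_\phi^{\rm lattice}~.
\end{equation}

For the MSM potential let $\kappa=\lambda_T-\lambda_*$. Then
$Q=\kappa(\phi-\phi_*)^2/4$, and Eq.~(\ref{lattice}) yields
\begin{equation}
\frac{4p_1}{\kappa\phi_*^2}=\Big\langle\frac{r\,(r-1)^2}{(1+\sqrt r)^2}\Big\rangle
\leq\Big(\frac{0.093\sqrt{1.26}}{1+\sqrt{1.26}}\Big)^2<\frac1{400}~.
\end{equation}
In terms of the variable $t=4p/\kappa\phi_*^2$, the critical line is therefore
given by
\begin{equation}\label{line}
m^2+\frac{g'H}2=\frac{2\delta^2T^2}{\lambda_T-\lambda_*}\,(1-t_c)~,\qquad
0\leq t_c<\frac1{400}~.
\end{equation}
For $t>t_c$ there are configurations with $G<G_u$, and all of them satisfy
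$\av{(\phi-\phi_*)^2}_\phi\leq t\phi_*^2$. We measure the condensate by
$\av\phi_\phi$. This equals $v$ in the homogeneous phase, and by H\"older's
inequality it is never smaller than $\av{\phi^2}^{1/2}$. Let $\phi_c$ be any
limit of its values in such configurations as $t$ decreases to $t_c$. We arrive
at our main result: {\em for every $H>H_*$, whatever the structure of the new
phase,}
\begin{equation}\label{plateau}
0.95\,\frac{2\delta}{\lambda_T-\lambda_*}\leq\frac{\phi_c}{T_c}
\leq1.05\,\frac{2\delta}{\lambda_T-\lambda_*}~.
\end{equation}
Without a field the ratio is $2\delta/\lambda_T$. The most that a field can do is
thus to subtract $\lambda_*$ from the quartic coupling, that is, to replace
$m_H^2$ by $m_H^2-M_Z^2$. The new phase also fills the volume quickly. By
Eq.~(\ref{master}), any configuration whose free energy does not exceed that of
our lattice has $\av{\phi^2}\geq[1-1/(400t)]\phi_*^2$.

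For numerical values we take $M_Z=91.2$~GeV, $M_W=80.4$~GeV and $m_t=173$~GeV.
Then $\lambda_*=0.0687$, $\delta=0.00641$, $\alpha=0.335$ and
\begin{equation}
\lambda_T=\frac{m_H^2}{2v_0^2}-0.0153+0.0356\,\ln\frac{165~{\rm GeV}}{T}~.
\end{equation}
Since $U\geq V$, a field can only lower $T_c$, and hence only raise $\lambda_T$.
For $m_H=125$~GeV the zero field critical temperature is below 165~GeV, so that
$\lambda_T\geq0.1138$ and $\phi_*/T<0.285$. Combining Eqs.~(\ref{Hstar}) and
(\ref{plateau}) we find
\begin{equation}\label{nogo}
\frac{\phi_c}{T_c}<0.30\qquad\mbox{for all }H~,
\end{equation}
compared with $0.11$ at $H=0$. Saturation sets in already at
$H_*\simeq0.03\,T^2$. To reach $\phi_c/T_c=1$ one needs
$\lambda_T\leq\lambda_*+2.1\delta=0.0822$, which is no longer possible at
$m_H=106$~GeV, where $T_c<142$~GeV. The value of about 100~GeV, which in
ref.~\cite{EEK} marked the failure of the calculation, is therefore close to the
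limit of the mechanism itself.

The outcome is different for $V_6$. Fixing $v_0$ and $m_H$ at tree level gives
$\lambda=m_H^2/2v_0^2-3v_0^2/2\Lambda^2$, so that
\begin{equation}
\phi_*^2=\frac32v_0^2-\frac{(m_H^2-M_Z^2)\Lambda^2}{2v_0^2}~.
\end{equation}
Without a field a first order transition requires $\lambda<0$, or
$\Lambda<\sqrt3\,v_0^2/m_H=0.84$~TeV. With a field it is possible precisely when
$\phi_*^2>0$, that is for
\begin{equation}
\Lambda<\frac{\sqrt3\,v_0^2}{\sqrt{m_H^2-M_Z^2}}=1.23~{\rm TeV}~.
\end{equation}
At $H=H_*$ the condition $V'(\phi_*)=0$ gives
$\alpha T_c^2=(v_0^2-\phi_*^2)[\lambda_*+(3v_0^2-\phi_*^2)/4\Lambda^2]$. For
example, at $\Lambda=1.1$~TeV the zero field transition is continuous, whereas
$H=H_*\simeq0.53\,T_c^2$ produces a direct transition with $\phi_c=133$~GeV and
$\phi_c/T_c=1.16$. For $H>H_*$ we have $Q=(\phi^2-\phi_*^2)^2/8\Lambda^2$, and
Eqs.~(\ref{lattice}) and (\ref{pc}) give
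$\av{(\phi^2-\phi_*^2)^2}_\phi\leq1.26\,(0.093)^2\phi_*^4$ at the transition. A
stronger field therefore continues to lower $T_c$, but keeps
$\av{\phi^2}_\phi^{1/2}$ within 6\% of $\phi_*$.

To conclude, the mean field thermodynamics of the electroweak theory in a
hypermagnetic field reduces to minimizing the single function $U$ of
Eq.~(\ref{lower}). The reduction is exact when the minimum is at $\phi=0$ or
$\phi\geq\phi_W$, and otherwise has the small error (\ref{sandwich}). The field
raises the condensate at the transition until it reaches $\phi_*$. At that point
type~I behaviour ends and the $W$-field condenses, and a further increase of the
field leaves the condensate close to $\phi_*$. With the observed Higgs mass this
is far too small in the MSM, but it can exceed $T_c$ in an extension that has no
first order transition without a field.

These statements are proved for the functional (\ref{Gibbs}), and its
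limitations carry over. It omits the infrared fluctuations of the light fields
and the dependence of their loops on the background, and its use at high
temperature presupposes $H\ll(\pi T)^2$ \cite{KLPRS}. In the MSM at
$m_H=125$~GeV fluctuations remove the weak transition altogether at the fields
simulated so far \cite{AR}. Eq.~(\ref{nogo}) says that even the approximation in
which the mechanism was proposed yields no strong transition at any field. We
have worked in equilibrium at fixed $H$, with no supercooling; at fixed flux a
first order line opens into a band of coexistence \cite{KLPRS}. We have bounded
the free energy and the condensate of the inhomogeneous phase, but have not
shown that its geometry is hexagonal. Finally, the sphaleron barrier is reduced
in a field \cite{dipole}, so $\phi_c/T_c>1$ in the $V_6$ example does not by
itself ensure that a baryon asymmetry survives.

\end{document}
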